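# Vertex Kernels for Directed Maximum Internal Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial time algorithm that turns any digraph $D$ and integer $k$ into a digraph $D'$ on $O(k^{3/2+\varepsilon})$ vertices and an integer $k'$, such that $D$ has an out-branching with at least $k$ internal vertices if and only if $D'$ has one with at least $k'$. This lowers the exponent of the quadratic kernel of Gutin, Razgon and Kim. We also show that $O(k/\delta^2)$ vertices suffice if a factor $1-\delta$ may be lost in the objective. The exact kernel rests on an exchange lemma. One can compute nested sets of $O(k^2m)$ arcs, for $m=1,2,4,\dots$, such that some solution needs only $O(k/m)$ arcs outside the set with index $m$, for all $m$ simultaneously.

## 1 Introduction

An *out-branching* of a digraph is a spanning tree whose arcs all point away from a root. The Maximum Internal Out-Branching problem asks for an out-branching in which as many vertices as possible have a child. It is the directed form of Maximum Internal Spanning Tree. It contains Directed Hamiltonian Path, since an $n$-vertex out-branching with $n-1$ internal vertices is a path.

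We consider the parameterized problem $p$-IOB: given a digraph $D$ and an integer $k$, decide whether $D$ has an out-branching with at least $k$ internal vertices. An *$f(k)$-vertex kernel* is a polynomial time algorithm that produces an equivalent instance on at most $f(k)$ vertices.

For undirected graphs, Fomin, Gaspers, Saurabh and Thomassé [4] obtained a $3k$-vertex kernel, and Li, Cao, Chen and Wang [9] reduced this to $2k$. Much less is known for digraphs. Cohen et al. [3] gave a single-exponential algorithm, and Gutin, Razgon and Kim [7] gave a kernel with $8k^2+6k$ vertices in 2009. Bonamy, Kowalik, Pilipczuk and Socała [2] obtained $O(k)$ vertices for the rooted problem on classes of bounded expansion. To our knowledge, the quadratic bound is still the best published one for general digraphs. It arises because the digraph has a vertex cover of size about $2k$, and each ordered pair of cover vertices may be joined through a vertex of its own.

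We prove two results for general digraphs. The first is that, for every $\varepsilon>0$, $p$-IOB has an $O(k^{3/2+\varepsilon})$-vertex kernel (Theorem 8). Its output is a newly built instance of Directed Hamiltonian Path, so the output parameter can exceed $k$. The second is that the linear bound of [4] extends to all digraphs if we accept an arbitrarily small relative error (Theorem 14 and Corollary 15). In the language of Lokshtanov, Panolan, Ramanujan and Saurabh [10], this is an approximate kernelization scheme with a linear number of vertices.

The exact kernel combines two facts. First, choosing $t$ arcs from a known set of $N$ arcs can be encoded with about $\sqrt{tN}$ vertices. Second, a solution can be assembled from a few such choices, each with $tN=O(k^3)$. The second fact is our main combinatorial lemma.

Several tools are borrowed. The lemma uses the alternating path argument behind the expansion lemma [4, 13]. Spreading a table over many lists by an expander is the batch code idea of Ishai, Kushilevitz, Ostrovsky and Sahai [8]. Exclusive-or gadgets for Hamiltonicity go back to [5]. Recent work has also gone below the classical vertex bounds for $d$-Hitting Set [11] and Feedback Vertex Set [12], and we claim no novelty for the general idea of re-encoding an instance.

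Section 2 collects the tools. Section 3 presents the exact kernel, and Section 4 proves the lemma on which it depends. The approximate kernel is in Section 5.

## 2 Preliminaries

### 2.1 Digraphs and Out-Branchings

Let $D=(V,E)$ be a digraph on $n\ge2$ vertices that has an out-branching. An *out-tree* is a tree in $D$, not necessarily spanning, whose arcs point away from its root. Every vertex counts as its own descendant. We write $i(T)$ for the number of internal vertices of $T$, and $\mathrm{opt}(D)$ for the maximum of $i(T)$ over all out-branchings.

Let $R$ be the set of vertices from which all of $D$ is reachable. An out-tree with root in $R$ can be grown into an out-branching, one arc at a time, and its internal vertices stay internal.

**Theorem 1 ([7, Section 4]).** *The following can be done in polynomial time.*

*(a) Find an out-branching $T_0$ and a vertex cover $X$ of $D$ such that $X$ contains the root of $T_0$ and $|X|\le 2\,i(T_0)$.*

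*(b) Given $k$, either find an out-branching with at least $k$ internal vertices, or find an equivalent instance with parameter $k$ and at most $8k^2+6k$ vertices.*

A vertex cover $X$ is *good* if every vertex outside it has an in-neighbor. The cover in (a) is good, and so is every superset of it. Fix a good cover $X$, and put $p=|X|$ and $Y=V\setminus X$.

Let $T$ be an out-branching. Every internal vertex in $Y$ has a child in $X$, so there are at most $p$ of them, and $\mathrm{opt}(D)\le2p$. We declare the following vertices of $Y$ *busy*:

- the internal ones;
- for each vertex of $X$ that has children in $Y$, the first such child in a fixed order.

At most $2p$ vertices are busy. The other vertices of $Y$ are *free*. A free vertex is a leaf, and its parent keeps a child if it is moved elsewhere.

Suppose that $b\in X$ has a parent $v\in Y$. The parent $a$ of $v$, if there is one, is the *port* of $b$. The *link* of $b$ consists of the arc $(v,b)$, together with $(a,v)$ if the port exists.

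**Lemma 2.** *Let $b\in X$ have parent $v\in Y$. Let $w$ be free, and let $(a,w),(w,b)\in E$, where $a$ is not a descendant of $b$. Make $a$ the parent of $w$, and $w$ the parent of $b$. The result is an out-branching with the same root, in which $w$ is internal and no vertex except possibly $v$ has become a leaf. Only the link of $b$ changes.*

*Proof.* Since $w$ is a leaf, it can be moved under $a$, and it lies in no link. It is then not a descendant of $b$, so moving $b$ under $w$ creates no cycle. The former parent of $w$ keeps a busy child. ∎

We call this operation a *switch at $b$ through $(a,w)$*. A switch never decreases $i(T)$.

A vertex of $X$ is *$m$-large* if it has more than $m$ descendants in $X$.

**Lemma 3.** *Let $B$ be a set of $m$-large vertices whose parents lie in $Y$. Suppose that $B$ is partitioned into $c$ classes, and that the vertices of each class either share a port or have no port. Then $|B|\le c+p/m$.*

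*Proof.* Assume $B\ne\emptyset$. Form a tree on the $m$-large vertices and an artificial root. The parent of a vertex is its nearest proper ancestor in $X$, or the artificial root if it has none. The leaves of this tree have disjoint sets of descendants in $T$, so there are at most $p/m$ of them.

In any rooted tree, the sum of (number of children $-1$) over the non-leaves is less than the number of leaves. The classes are disjoint sets of siblings, so $|B|-c$ is at most this sum. ∎

### 2.2 Selecting from Lists

We use the expanders of Guruswami, Umans and Vadhan.

**Theorem 4 ([6]).** *For every constant $\alpha>0$ there is a constant $c$ with the following property. Given $N\ge t\ge2$, one can construct in time polynomial in $N$ a bipartite graph with $N$ left vertices of degree $\Delta=O(\log^cN)$ and at most $\Delta^2t^{1+\alpha}$ right vertices, in which every set $S$ of at most $t$ left vertices has at least $\Delta|S|/2$ neighbors.*

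After we duplicate each right vertex, Hall's theorem shows that any $t$ or fewer left vertices can be matched to distinct right vertices.

The next lemma encodes a choice from a list of length $L$ with about $\sqrt L$ vertices. Our circuits have AND gates with two inputs, and any wire may be negated.

**Lemma 5.** *Let $C$ be a circuit with $\sigma$ inputs and gates in total. Let $z_1,\dots,z_\ell$ be disjoint blocks of $\beta$ inputs each, and let $Z_1,\dots,Z_\ell\subseteq\{0,1\}^\beta$ be nonempty lists. In polynomial time one can construct a digraph on*
$$O\Big(\sigma+\beta\sum_j\sqrt{|Z_j|}\Big)$$
*vertices that has a Hamiltonian path if and only if $C$ accepts an input with $z_j\in Z_j$ for all $j$.*

*Proof.* We first express the question by two kinds of constraints on Boolean variables.

- An *exactly-one constraint* requires that exactly one literal of a given list be true.
- A *pair constraint* is a bipartite graph on two sets $P,Q$ of variables. It requires that exactly one variable on each side be true, and that these two be adjacent.

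A gate $g=x\wedge y$ is expressed, with fresh variables $u,u',u''$, by exactly-one constraints on $(u,u',u'',g)$, on $(\neg x,u',g)$ and on $(\neg y,u'',g)$. A constraint with a single literal forces the output to be true.

For a list $Z_j$, let $q=\lceil\sqrt{|Z_j|}\rceil$. Fill a $q\times q$ array with all elements of $Z_j$, allowing repetitions. Introduce variables $r_1,\dots,r_q$ and $c_1,\dots,c_q$. For $y\le q$, $h\le\beta$ and $e\in\{0,1\}$, add a gate $c_{y,h,e}$ that is true exactly when $c_y$ is true and bit $h$ of $z_j$ equals $e$.

For each $h$, add a pair constraint between the variables $r_x$ and the variables $c_{y,h,e}$. In it, $r_x$ is adjacent to $c_{y,h,e}$ when bit $h$ of entry $(x,y)$ equals $e$. These constraints hold exactly when a single $r_x$ and a single $c_y$ are true and $z_j$ equals entry $(x,y)$. The total number of occurrences of variables in constraints is $O(\sigma+\beta\sum_j\sqrt{|Z_j|})$.

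Next we build a digraph, with parallel arcs for the moment, as a series of *stages*. Each stage leads from a vertex $s$ to a vertex $s'$, which is the first vertex of the next stage. Some arcs are labeled by literals.

- Each variable $x$ has a stage with two arcs from $s$ to $s'$, labeled $x$ and $\neg x$.
- Each exactly-one constraint has a stage with one arc from $s$ to $s'$ for each of its literals, labeled by that literal.
- Each pair constraint has its own vertex $u_x$ for every $x\in P\cup Q$. For each such $x$ it has a stage with an arc $(s,s')$ labeled $x$, and arcs $(s,u_x)$ and $(u_x,s')$ labeled $\neg x$.
- Each pair constraint also has a final stage. This stage has arcs $(s,u_x)$ labeled $x$ for $x\in P$, arcs $(u_y,s')$ labeled $y$ for $y\in Q$, and an unlabeled arc $(u_x,u_y)$ for every edge $xy$ of the constraint.

Every Hamiltonian path starts at the first vertex of the first stage and ends at the last vertex of the last stage. It uses exactly one arc of each variable stage, and so defines an assignment. Call the path *consistent* if the labeled arcs it uses are exactly those whose literals are true.

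A satisfying assignment gives a consistent Hamiltonian path: take the arcs with true labels and, in each pair constraint, the arc between the two true variables.

Conversely, take a consistent Hamiltonian path. In each stage it has one arc leaving $s$ and one arc entering $s'$. Hence all exactly-one constraints hold, and each side of a pair constraint has exactly one true variable. If $x\in P$ is true, the path must leave $u_x$ by an unlabeled arc $(u_x,u_y)$. The arc into $u_y$ labeled $\neg y$ is then unused, so $y$ is true. Thus the pair constraints hold too.

It remains to enforce consistency. For each arc $e=(u,u')$ outside the variable stages with label $\lambda$, we require that exactly one of $e$ and $f$ be used, where $f=(v,v')$ is the arc labeled $\neg\lambda$ in a variable stage. To do so, replace $e$ and $f$ by three new vertices and the two paths
$$u\to g_1\to g_2\to g_3\to u'\qquad\text{and}\qquad v\to g_3\to g_2\to g_1\to v'.$$
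A Hamiltonian path passes through $g_2$ in one of the two directions, and is then forced to contain the whole corresponding path. So the Hamiltonian paths of the new digraph correspond to the old ones that use exactly one of $e$ and $f$. In later replacements, the arc $(v,g_3)$ takes the role of $f$.

This adds three vertices per labeled arc. Finally, merge any remaining parallel arcs. ∎

## 3 Kernelization Algorithm

Fix $0<\varepsilon<1$. The notation $\tilde O$ hides factors polylogarithmic in $k$. The algorithm relies on the following lemma, which we prove in Section 4.

**Lemma 6.** *Let $X$ be a good cover of $D$ of size $p$, and let $M$ be the least power of two with $M\ge p$. In polynomial time one can compute arc sets*
$$E_1\subseteq E_2\subseteq E_4\subseteq\dots\subseteq E_M,\qquad |E_m|=O(p^2m),$$
*for which $D$ has an out-tree $T^*$ such that*

*(i) the root of $T^*$ is in $R$, and $i(T^*)=\mathrm{opt}(D)$;*

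*(ii) $T^*$ has at most $3p$ arcs;*

*(iii) for every $m\in\{1,2,4,\dots,M\}$, at most $18p/m$ arcs of $T^*$ lie outside $E_m$.*

We apply the following rules in order. Whenever the answer is known, we output a fixed instance with that answer.

**Rule 1.** If $D$ has no out-branching, the answer is no. Otherwise apply Theorem 1(b), so that $n=O(k^2)$. If $n\le2k$, output the instance.

**Rule 2.** Apply Theorem 1(a). If $i(T_0)\ge k$, the answer is yes. Otherwise enlarge $X$ to size $p=2k$, and compute the sets of Lemma 6. Put $E_{2M}=E$, and let $t_m=\lceil36p/m\rceil$ for $m=1,2,4,\dots,2M$.

Since $X$ is a vertex cover, $|E|=O(k^3)$. Therefore
$$t_m|E_m|=O(k^3)\qquad\text{for all }m. \tag{1}$$

**Rule 3 (encoding).** For each $m$, apply Theorem 4 with $\alpha=\varepsilon$ and $t=t_m$ to the left side $E_m$, padded with dummy elements if $|E_m|<t_m$. Duplicate the right vertices. Each right vertex gives a list, consisting of its neighbors in $E_m$ and a blank symbol. Add one more list $\{(\rho,r):r\in R\}$, where $\rho$ is a new vertex.

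Build a circuit $C$ that reads one entry from each list, together with some auxiliary bits. It can be made to accept exactly when the non-blank entries are the arcs, without repetition, of an out-tree rooted at $\rho$ with at least $k$ internal vertices besides $\rho$. Apply Lemma 5 to $C$ and the lists. Output the resulting digraph $D'$ and $k'=|V(D')|-1$.

**Lemma 7.** *Rule 3 runs in polynomial time and is sound, and $D'$ has $O(k^{3/2+\varepsilon})$ vertices.*

*Proof.* There are $\ell=\tilde O(k^{1+\varepsilon})$ lists, and each entry takes $\beta=O(\log k)$ bits.

The circuit works as follows. For each non-blank entry $(x,y)$, the auxiliary bits give $O(\log k)$-bit integer labels to this occurrence of $x$ and this occurrence of $y$. The circuit checks that

- on each arc, the tail has a smaller label than the head;
- each occurring vertex other than $\rho$ is a head exactly once, and has the same label in all its occurrences;
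- at least $k$ vertices occur both as a head and as a tail.

If these tests pass, following arcs backwards from any occurring vertex leads to $\rho$, so the entries form the required out-tree. Conversely, such an out-tree passes the tests when depths are used as labels. After sorting the occurrences by vertex, with heads first, the tests need only comparisons of neighboring records and a count. Batcher's sorting network [1] therefore gives a circuit of size $\tilde O(\ell)$.

For a fixed $m$ there are $\tilde O(k^\varepsilon t_m)$ lists, of total length $\tilde O(|E_m|+k^\varepsilon t_m)$. By the Cauchy–Schwarz inequality and (1), the square roots of their lengths sum to
$$\tilde O\Big(\sqrt{k^\varepsilon t_m|E_m|}+k^\varepsilon t_m\Big)=\tilde O\big(k^{(3+\varepsilon)/2}\big).$$
There are $O(\log k)$ values of $m$, and the list of roots has length $O(k^2)$. Lemma 5 now gives the bound on $|V(D')|$ and the running time.

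The instance $(D',k')$ is positive exactly when $D'$ has a Hamiltonian path, that is, when $C$ accepts some choice from the lists. Given such a choice, $\rho$ has exactly one child, and this child lies in $R$. Delete $\rho$ and grow the remaining out-tree into an out-branching. This shows that $\mathrm{opt}(D)\ge k$.

Conversely, suppose that $\mathrm{opt}(D)\ge k$, and take $T^*$ from Lemma 6. Assign each of its arcs to the least $m$ for which $E_m$ contains it. At most $3p\le t_1$ arcs are assigned to $1$. For $m\ge2$, the arcs assigned to $m$ lie outside $E_{m/2}$, so there are at most $t_m$ of them. They can therefore be selected from distinct lists built for $m$. Select the root of $T^*$ from the list of roots, and select blanks everywhere else. Then $C$ accepts. ∎

We have proved the following.

**Theorem 8.** *For every $\varepsilon>0$, $p$-IOB has a deterministic $O(k^{3/2+\varepsilon})$-vertex kernel.*

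## 4 Proof of Lemma 6

Let $H$ be a bipartite graph with sides $X$ and $W$. An *$m$-assignment* is a set of edges that meets each vertex of $W$ at most once and each vertex of $X$ at most $m$ times. The *partners* of $x\in X$ are the vertices joined to $x$ by these edges. A maximum $m$-assignment can be found by bipartite matching.

**Lemma 9.** *Take a maximum $m$-assignment, and let $v\in W$ be a vertex it does not cover. There is a set $Z\subseteq X$, containing all neighbors of $v$, such that every vertex of $Z$ has $m$ partners and all neighbors of these partners lie in $Z$.*

*Proof.* Let $Z$ consist of the vertices of $X$ reachable from $v$ by moving from $W$ to $X$ along any edge, and from $X$ to $W$ along an edge of the assignment. Both conditions on neighbors hold by construction. If some vertex of $Z$ had fewer than $m$ partners, exchanging edges along a shortest such path to it would enlarge the assignment. ∎

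We now define the arc sets. Let $F_0$ contain all arcs inside $X$. For each $x\in X$, let it also contain $2p$ arcs from $x$ to $Y$, or all such arcs if there are fewer.

For $b\in X$, let $H_b^-$ be the bipartite graph between $X$ and the in-neighbors $w\in Y$ of $b$, with an edge $aw$ whenever $(a,w)\in E$. For $a\in X$, let $H_a^+$ be the bipartite graph between $X$ and the out-neighbors $w\in Y$ of $a$, with an edge $wb$ whenever $(w,b)\in E$. Each edge of these graphs represents a path $a\to w\to b$.

For $m\in\{1,2,4,\dots,M\}$, choose

1. a maximum $m$-assignment in each $H_a^+$;
2. a maximum $m$-assignment in each $H_b^-$;
3. in each $H_b^-$, an inclusion-maximal edge set $Q_b$ that has at most $2(m+1)(2p+1)$ edges, with degrees at most $2p+1$ in $X$ and at most $m+1$ in $Y$.

Let $F_m$ contain both arcs of every path represented by a chosen edge. Then $|F_m|=O(p^2m)$. Put
$$E_m=F_0\cup F_1\cup F_2\cup F_4\cup\dots\cup F_m.$$
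These sets are nested and have size $O(p^2m)$.

In an out-branching, call $b\in X$ *$m$-bad* if its parent is in $Y$ and its link is not contained in $E_m$. Among the out-branchings with $\mathrm{opt}(D)$ internal vertices, choose $T$ to minimize the number of pairs $(b,m)$ such that $b$ is $m$-bad. We will use the following property.

> $(*)$ If $b$ is $m$-bad, $(a,w),(w,b)\in E_m$ with $w\in Y$, and $a$ is not a descendant of $b$, then $w$ is busy.

Indeed, otherwise we could switch at $b$ through $(a,w)$. The out-branching would remain optimal, and no other link would change. Before the switch, $b$ is $m'$-bad for all $m'\le m$. After it, $b$ is not $m'$-bad for any $m'\ge m$. This contradicts the choice of $T$.

Fix $m$. Let $A$ be the set of vertices $b$ with a link $a\to v\to b$ such that $(a,v)\notin E_m$. Let $B$ be the set of vertices $b\in X$ with a parent $v\in Y$ such that $(v,b)\notin E_m$. The set of $m$-bad vertices is $A\cup B$.

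**Lemma 10.** *We have $|A|\le2p/m$, and the vertices of $B$ have at most $2p/m$ distinct ports.*

*Proof.* We show by induction on $|L|$ that every $L\subseteq A$ has at least $m|L|$ busy in-neighbors. The case $L=\emptyset$ is trivial.

Choose $b\in L$ whose port $a$ has least depth in $T$, and let $v$ be the parent of $b$. As $(a,v)\notin E_m$, the chosen assignment in $H_a^+$ does not cover $v$. Lemma 9 gives a set $Z$ containing $b$.

Let $b'\in Z\cap L$. Every descendant of $b'$ is deeper than the port of $b'$, so $a$ is not a descendant of $b'$. By $(*)$, all $m$ partners of $b'$ are busy. This gives $m|Z\cap L|$ distinct busy in-neighbors of $L$. None of them has an out-neighbor outside $Z$, so they differ from the $m|L\setminus Z|$ busy in-neighbors of $L\setminus Z$ given by induction. This completes the induction. Since at most $2p$ vertices are busy, $|A|\le2p/m$.

For the second claim, we show in the same way that every set $L$ of ports of vertices in $B$ has at least $m|L|$ busy out-neighbors. This time choose $a\in L$ of greatest depth, and choose $b\in B$ with port $a$ and parent $v$. The chosen assignment in $H_b^-$ does not cover $v$, so Lemma 9 gives a set $Z$ containing $a$.

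Every vertex of $L$ has smaller depth than $b$, and hence is not a descendant of $b$. By $(*)$, the $m|Z\cap L|$ partners of $Z\cap L$ are busy. None of them has an in-neighbor in $L\setminus Z$. Applying induction to $L\setminus Z$ finishes the proof. ∎

Many vertices of $B$ may share a port. Lemma 3 will handle those that are large, and the sets $Q_b$ handle the others.

**Lemma 11.** *At most one vertex of $B$ is not $m$-large.*

*Proof.* Let $b\in B$ have parent $v$. Suppose that the set $K$ of descendants of $b$ in $X$ has size at most $m$. By $(*)$, every edge of $Q_b$ meets $K$ or a busy vertex. Hence
$$|Q_b|\le m(2p+1)+2p(m+1)<2(m+1)(2p+1).$$
No edge of $Q_b$ meets $v$, because $(v,b)\notin E_m$.

Let $a$ be any in-neighbor of $v$. The edge $av$ could not be added to $Q_b$, so $a$ has degree $2p+1$ in $Q_b$. One of its neighbors there is free, and therefore $a\in K$.

Thus every in-neighbor of $v$ is a descendant of $b$. It follows that $v$ has no parent and is the root of $T$. Since $X$ is good, $v$ has an in-neighbor, and this vertex is a descendant of only one child of $v$. So $b$ is unique. ∎

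Partition the $m$-large vertices of $B$ by their ports, with one further class for those that have no port. Lemmas 3, 10 and 11 give
$$|B|\le(2p/m+1)+p/m+1.$$
So at most $5p/m+2$ vertices are $m$-bad. Their links contain at most $10p/m+4\le18p/m$ arcs, where we use $m<2p$.

To obtain $T^*$, delete from $T$ all leaves that lie in $Y$. Some internal vertices of $X$ may lose all their children, and we give each of them one child back.

First treat those with at most $2p$ out-neighbors in $Y$. Each receives one of its former children, and the arc used is in $F_0$. Then treat the others one at a time. Each has $2p$ arcs to $Y$ in $F_0$, while fewer than $2p$ vertices of $Y$ are in the current tree. So it can receive an unused vertex through an arc of $F_0$.

The out-tree $T^*$ has the same root and the same internal vertices as $T$, and it has at most $3p$ vertices. Each of its arcs is in $F_0$ or in a link of $T$. Thus its arcs outside $E_m$ lie in links of $m$-bad vertices. This proves Lemma 6. ∎

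## 5 A Linear Vertex Approximate Kernel

Let $X$ be the cover from Theorem 1(a), so that $p\le2\,\mathrm{opt}(D)$, and let $d$ be a positive integer. We mark vertices of $Y$ in two rounds.

**Round 1.** For each $a\in X$ in turn, mark $d$ unmarked out-neighbors of $a$ in $Y$, or all of them if fewer remain. These vertices are *reserved for $a$*.

**Round 2.** For each $b\in X$ in turn, repeatedly find a path $a\to w\to b$ such that $w\in Y$ is unmarked and $a$ occurs in fewer than $d$ pairs recorded for $b$. Mark $w$ and *record* $(a,w)$ for $b$. Stop when no such path exists, or when $d^2+d$ pairs have been recorded for $b$.

Let $Y_1$ be the set of marked vertices, and let $Y_2=Y\setminus Y_1$. The digraph $D'$ is obtained from $D-Y_2$ as follows. For every $b\in X$ with an in-neighbor in $Y_2$, add a vertex $b^*$ and the arc $(b^*,b)$. Add the arc $(a,b^*)$ whenever $D$ has a path $a\to v\to b$ with $v\in Y_2$.

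Then $D'$ has $O(pd^2)$ vertices, and $X$ is a good cover of $D'$. The difficulty is that many vertices $b^*$ may stand for the same vertex of $Y_2$. We will show that this inflates the optimum only slightly.

Call $a\in X$ *rich* if it has an out-neighbor in $Y_2$. A rich vertex has $d$ reserved vertices, and all in-neighbors of starred vertices are rich. We use two operations, both valid in $D$ and in $D'$.

*Rerooting.* If the root $v$ is outside $X$, choose an in-neighbor $a$ of $v$, delete the tree arc entering $a$, and add $(a,v)$. The root is now in $X$, and at most one internal vertex is lost.

*Filling.* While some rich vertex is a leaf and has a free reserved vertex, move that reserved vertex under it. No internal vertex is lost. At the end, each rich leaf has $d$ busy reserved vertices, so at most $2p/d$ rich vertices are leaves.

**Lemma 12.** $\mathrm{opt}(D')\ge\mathrm{opt}(D)-2p/d-1$.

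*Proof.* Reroot an optimal out-branching of $D$. Replace each link $a\to v\to b$ with $v\in Y_2$ by $a\to b^*\to b$. Delete $Y_2$, and attach the unused starred vertices as leaves. This gives an out-branching of $D'$.

The replacement does not decrease the number of internal vertices outside $X$, and only rich vertices of $X$ can lose children. After filling, at most $2p/d$ of those are leaves. ∎

**Lemma 13.** *From an out-branching $T'$ of $D'$ one can compute, in polynomial time, an out-branching $T$ of $D$ with $i(T)\ge i(T')-5p/d-1$.*

*Proof.* Reroot $T'$, and let $\varphi$ be its number of internal vertices outside $X$. For every link $a_b\to b^*\to b$, choose $v_b\in Y_2$ with $a_b\to v_b\to b$ in $D$. Delete all starred vertices.

Make each chosen vertex $v$ the parent of all $b$ with $v_b=v$. As the parent of $v$, take a vertex of least depth in $T'$ among the corresponding $a_b$. Give $v$ the depth of this parent plus one. Depths then increase along all arcs, so no cycle is created. Attach the rest of $Y_2$ as leaves.

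We obtain an out-branching of $D$, rooted in $X$, in which
$$\#\{\text{internal vertices in }Y_1\}+\#\{b\in X:\text{the parent of }b\text{ is in }Y_2\}=\varphi. \tag{2}$$
Every vertex of $X$ that was internal and is not rich is still internal.

As long as possible, switch at a vertex $b$ whose parent is in $Y_2$, through a pair recorded for $b$. There are at most $p$ such switches. Each preserves (2), and no vertex of $X$ becomes a leaf.

When this process stops, consider a vertex $b$ with parent $v\in Y_2$ that is not $d$-large. We claim that at least $d$ pairs $(a,w)$ recorded for $b$ have $a$ outside the subtree of $b$. If $d^2+d$ pairs were recorded, this holds because the descendants of $b$ occur in at most $d^2$ of them. Otherwise Round 2 stopped although $v$ was unmarked. Then the port of $b$ occurs in $d$ pairs, and the claim holds again.

No switch is possible, so the vertices $w$ in these pairs are all busy. Each marked vertex is recorded at most once. Hence there are at most $2p/d$ such vertices $b$.

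Partition the $d$-large vertices with a parent in $Y_2$ according to their parents. By Lemma 3, their number exceeds the number of internal vertices in $Y_2$ by at most $p/d$. Together with (2), this shows that at least $\varphi-3p/d$ vertices of $Y$ are internal.

Finally, apply filling. At most $2p/d$ of the vertices of $X$ that were internal in the rerooted $T'$ are then leaves. Adding the loss from rerooting gives the bound. ∎

**Theorem 14.** *Fix $0<\delta<1$. Given a digraph $D$ with an out-branching, one can compute in polynomial time a digraph $D'$ on $O(\mathrm{opt}(D)/\delta^2)$ vertices such that*

*(i) $\mathrm{opt}(D')\ge(1-\delta)\,\mathrm{opt}(D)$;*

*(ii) every out-branching $T'$ of $D'$ can be turned, in polynomial time, into an out-branching $T$ of $D$ with $i(T)\ge i(T')-\delta\,\mathrm{opt}(D)$.*

*Proof.* We have $i(T_0)\le\mathrm{opt}(D)\le4\,i(T_0)$. If $i(T_0)<2/\delta$, the optimum is bounded by a constant, and the parameterized algorithm of [7] finds an optimal out-branching in polynomial time. Let $D'$ be a directed path with $\mathrm{opt}(D)+1$ vertices, and return that optimal out-branching in (ii).

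Otherwise take $d=\lceil20/\delta\rceil$. Then $5p/d+1\le\delta\,\mathrm{opt}(D)$, and Lemmas 12 and 13 apply. ∎

**Corollary 15.** *For fixed $0<\delta<1$, there is a polynomial time algorithm that either finds an out-branching of $D$ with at least $k$ internal vertices, or outputs a digraph $D'$ on $O(k/\delta^2)$ vertices with the following property. For every $\gamma\le1$, a $\gamma$-approximate solution for $D'$ yields a $(1-\delta)\gamma$-approximate solution for $D$ in polynomial time.*

*Proof.* If $i(T_0)\ge k$, return $T_0$. Otherwise $\mathrm{opt}(D)<4k$, and we apply Theorem 14 with $\delta/8$. The better of $T$ and $T_0$ has ratio at least $\max\{\gamma-\delta/4,\,1/4\}\ge(1-\delta)\gamma$. ∎

## 6 Conclusion

On general digraphs, Maximum Internal Out-Branching can be reduced to $O(k^{3/2+\varepsilon})$ vertices exactly, and to $O(k)$ vertices with any fixed relative error.

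We have not determined the optimal exponent for exact kernels. It is at least $1$ unless $\mathrm P=\mathrm{NP}$, since a kernel with a smaller exponent could be iterated to solve Directed Hamiltonian Path. Our bound is already reached at the first level of Lemma 6, where about $k$ arcs are selected from about $k^2$. Section 5 avoids this selection at the price of a small error. Can it also be avoided in an exact kernel?
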